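\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Var}{Var}

\title[The minimal number of summands]{Gaussian behavior and superconcentration of the minimal number of summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a sequence $H$ growing like $\beta^n$, let $w(m)$ be the least number of terms of $H$, with repetition allowed, whose sum is $m$. For a positive linear recurrence sequence with irreducible characteristic polynomial, we prove that $w(m)$, for random $m\le N$, satisfies a central limit theorem at scale $\sqrt{\log N}$ if and only if $\beta$ is a Pisot number. Otherwise its variance is $O(\log N/\log\log N)$. By contrast, the number of summands in the generalized Zeckendorf decomposition is always Gaussian. For signed sums of the numbers $\lfloor\beta^n\rfloor$, the central limit theorem characterizes the Pisot numbers among all real $\beta>1$. For almost every $\beta$ the fluctuations nearly vanish: we prove that $w(m)=\kappa\log_\beta m+O((\log\log m)^6)$ for almost all $m$, where $(1+\kappa)^{1+\kappa}\kappa^{-\kappa}=\beta$. The proof uses a transversality argument that tolerates multiple zeros.
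\end{abstract}

\maketitle

\section{Introduction}

If the denominations of a currency are the powers of an integer $d\ge2$, then the least number of coins needed to pay $m$ is the sum of the base-$d$ digits of $m$. For random $m$ this number obeys the central limit theorem. It is natural to ask what happens for other denominations of exponential growth. Given a sequence $H=\{H_n\}_{n=0}^\infty$ of positive integers with $H_0=1$, put
\[
w(m)\ =\ \min\Big\{\sum a_j:\ m=\sum a_jH_j,\ a_j\in\N\Big\}.
\]
Let $w^\pm(m)$ be the corresponding minimum of $\sum|a_j|$ when $a_j\in\Z$ is allowed.

The best studied denominations are the \textit{positive linear recurrence sequences (PLRSs)}. These satisfy $H_n=c_1H_{n-1}+\dots+c_tH_{n-t}$ for $n\ge1$, where $H_0=1$ and $H_n=0$ for $n<0$. The \textit{signature} $(c_1,\dots,c_t)\ne(1)$ has entries in $\N$ and $c_1,c_t\ge1$. Extending Zeckendorf's theorem on Fibonacci numbers, Hamlin and Webb \cite{HW} and Miller and Wang \cite{MW} attached to each $m$ a canonical representation, its \textit{generalized Zeckendorf decomposition (gzd)}. The statistics of such representations are well understood. Lekkerkerker \cite{Le} found the mean number of summands in the Fibonacci case, and the number of summands is asymptotically normal for every PLRS \cite{MW}; see also \cite{DT}. Cordwell, Hlavacek, Huynh, Miller, Peterson and Truong Vu determined when this number is the minimum.

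\begin{theorem}[Theorem 1.1 of \cite{CHH}]\label{thm_source}
The gzd of $m$ has exactly $w(m)$ summands for every $m$ if and only if $c_1\ge\dots\ge c_t$.
\end{theorem}

To our knowledge, limit laws for $w$ and $w^\pm$ have been found only when an explicit optimal representation is available. This is so in Theorem \ref{thm_source}, and for signed sums of Fibonacci numbers \cite{Al,MW}. Recall that a \textit{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$. Frougny and Steiner \cite{FS} proved that the signed expansions of minimal weight in a Pisot base form a regular language, and they computed the average weight for three such bases.

We study $w$ without constructing optimal representations. Let $m_N$ be uniform on $\{1,\dots,N\}$. We call a function $F$ \textit{Gaussian} if, for some $\mu>0$, the variable $(F(m_N)-\mu\log N)/\sqrt{\log N}$ converges in distribution to a centered normal law of positive variance. Our first result shows that whether $w$ is Gaussian depends on the arithmetic of the recurrence.

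\begin{theorem}\label{thm_plrs}
Let $H$ be a PLRS, and let $\beta$ be the dominating root of its characteristic polynomial $f=X^t-c_1X^{t-1}-\dots-c_t$.
\begin{enumerate}
\item If all other roots of $f$ have modulus at most $1$, then $w$ is Gaussian.
\item If $\beta$ is not a Pisot number, then $\Var w(m_N)\ll \log N/\log\log N$.
\end{enumerate}
In particular, when $f$ is irreducible, $w$ is Gaussian if and only if $\beta$ is a Pisot number.
\end{theorem}

We call the behavior in (2) \textit{superconcentration}. The bound has the same shape as that of Benjamini, Kalai and Schramm \cite{BKS} for first passage percolation. For signed sums no recurrence is needed, and we obtain a characterization of Pisot numbers.

\begin{theorem}\label{thm_signed}
Let $\beta>1$ be real and let $H_n=\lfloor\beta^n\rfloor$. If $\beta$ is a Pisot number, then $w^\pm$ is Gaussian. Otherwise $\Var w^\pm(m_N)=o(\log N)$.
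\end{theorem}

For typical $\beta$ we can say much more. We say that a nondecreasing sequence $H$ of positive integers \textit{has base $\beta$} if $H_0=1$ and
\begin{equation}\label{eqn_base}
H_n\ =\ \lambda\beta^n+O(\gamma^n)\qquad\text{for some }\lambda>0\text{ and }1<\gamma<\beta.
\end{equation}
Define $\kappa=\kappa(\beta)>0$ by $(1+\kappa)^{1+\kappa}\kappa^{-\kappa}=\beta$. Counting multisets shows that most integers $m$ need at least about $\kappa\log_\beta m$ summands. For almost every base this bound is almost exact.

\begin{theorem}\label{thm_typical}
For Lebesgue almost every $\beta>1$, every sequence $H$ with base $\beta$ satisfies
\[
|w(m)-\kappa\log_\beta m|\ \le\ (\log\log m)^6
\]
for all $m$ outside a set of natural density zero.
\end{theorem}

\begin{example}
Neither $(1,0,1)$ nor $(1,3)$ is a weakly decreasing signature. By Theorem \ref{thm_plrs}, $w$ is Gaussian for the first and superconcentrated for the second. With the powers of $10$, a typical $n$-digit integer needs $4.5n$ summands, with fluctuations of order $\sqrt n$. With $\lfloor\beta^j\rfloor$ for almost any $\beta$ close to $10$, it needs about $3.19n$, with fluctuations $O(\log^6n)$.
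\end{example}

Theorem \ref{thm_typical} requires showing that sums of powers of $\beta$ rarely collide, even when there are just enough of them to fill their range. The transversality method \cite{So,PSS} gives sharp estimates of this kind when the relevant power series have no double zeros, which fails for our digit sets. The inverse theorems of Hochman \cite{Ho} and Shmerkin \cite{Sh2} need no transversality. However, they count sums of length $n$ only up to a factor $e^{o(n)}$, which corresponds to an error $o(\log m)$ and gives no information at the scale of the fluctuations. We give an elementary induction on scales that loses only a factor $\exp((\log n)^{3+o(1)})$.

Section \ref{section_prelim} collects facts about PLRSs. In Section \ref{section_pisot} we show that in a Pisot base the minimal number of summands is additive, up to a bounded error, over suitable independent pieces of the $\beta$-expansion. This gives the Gaussian parts of Theorems \ref{thm_plrs} and \ref{thm_signed}. Section \ref{section_fourier} gives a Poincar\'e inequality modulo $H_n$, and in Section \ref{section_nonpisot} we deduce the remaining parts. The main difficulty there is that summands cannot be subtracted. Theorem \ref{thm_typical} is proved in Section \ref{section_typical}, and Section \ref{section_conclusion} describes what remains open.

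\section{Preliminaries}\label{section_prelim}

\subsection{Notation and recurrence sequences}

We write $\|x\|$ for the distance from $x$ to $\Z$, and $\|F\|_p$ for the $L^p$ norm of a random variable. The \textit{weight} $|a|$ of a polynomial or a word is the sum of the absolute values of its coefficients or digits. For $E\subset\R$, we write $|E|$ for its Lebesgue measure. The letters $C,c$ denote positive constants that may change from line to line.

If $H$ has base $\beta$, then the greedy algorithm gives $w(m)\ll\log(2+m)$. The polynomial $f$ of a PLRS has exactly one positive root $\beta$. This root is simple and exceeds the modulus of every other root, and the PLRS has base $\beta$ (see Section 4 and Appendix C of \cite{CHH}).

\begin{remark}\label{remark_salem}
The dominating root of a PLRS has no conjugate of modulus $1$. Otherwise its minimal polynomial would be reciprocal, and $1/\beta$ would be a second positive root of $f$. So either $\beta$ is a Pisot number, or it has another conjugate of modulus greater than $1$.
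\end{remark}

\subsection{Borrowing}

Following \cite{CHH}, to \textit{borrow} is to replace a summand $H_j$ by $c_1H_{j-1}+\dots+c_tH_{j-t}$.

\begin{lemma}\label{lemma_borrow}
For each PLRS there is a constant $C_0\ge1$ with the following properties.
\begin{enumerate}
\item If $0\le k\le j$, then $w(H_j-H_k)\le C_0(j-k)$.
\item Fix $k\ge0$. For $i=\sum\epsilon_l2^l$ written in binary, put $y_i=\sum\epsilon_lH_{k+lt}$. If $0\le i<j\le2^r$, then $y_j-y_i-H_k\ge0$ and $w(y_j-y_i-H_k)\le C_0r$.
\item If $j\ge n\ge t$, then $H_j$ is a sum of at most $C_0H_j/H_n$ terms of index less than $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $c_1\ge1$, one borrow writes $H_{i+1}-H_i$ as a sum of $O(1)$ terms. Telescoping gives (1).

For (2), put $h_l=H_{k+lt}$. Then $h_{l+1}-2h_l$ is a sum of $O(1)$ terms. For $t=1$ this holds because $c_1\ge2$, and for $t\ge2$ it follows from $c_1,c_t\ge1$ and (1). Let $\epsilon'_l$ be the binary digits of $j$, and let $p\le r$ be the highest place where $i$ and $j$ differ. Then
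\[
y_j-y_i-H_k\ =\ \sum_{l<p}(h_{l+1}-2h_l)+\sum_{l<p}(1+\epsilon'_l-\epsilon_l)h_l,
\]
which proves (2).

For (3), borrow until all indices are less than $n$. Each resulting term is at least $H_{n-t}$.
\end{proof}

\section{Pisot base implies Gaussian behavior}\label{section_pisot}

We prove Theorem \ref{thm_plrs}(1) and the Pisot case of Theorem \ref{thm_signed} together. In the first case let $A=\N$. In the second let $A=\Z$, and let $f$ be the minimal polynomial of $\beta$. By Remark \ref{remark_salem}, $\beta$ is a Pisot number in both cases.

It is convenient to work with real numbers. For $y\ge0$, and for all real $y$ if $A=\Z$, put
\[
W(y)\ =\ \min\{|a|:\ a\in A[X],\ 0\le y-a(\beta)<1\}.
\]
A minimizing polynomial is called \textit{optimal} for $y$. The greedy algorithm gives $W(y)\ll\log(2+|y|)$, and clearly $W(a(\beta)+y)\le|a|+W(y)$ for $a\in A[X]$.

For $y\in\Z[\beta]$, let $\langle y\rangle$ be the largest modulus of the image of $y$ under a non-identity embedding of $\mathbb{Q}(\beta)$, or $0$ if there is none. If $a$ has coefficients bounded by $B$, then $\langle a(\beta)\rangle\ll B$. For each $K$, only finitely many $y\in\Z[\beta]$ satisfy $|y|,\langle y\rangle\le K$.

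\begin{lemma}\label{lemma_cone}
There is a constant $C_1$ such that every $y\in\Z[\beta]$ with $y\ge C_1(1+\langle y\rangle)$ equals $a(\beta)$ for some $a\in A[X]$ with $|a|\le C_1y$.
\end{lemma}

\begin{proof}
The polynomial $e(X)=f(X)/((X-\beta)f'(\beta))$ equals $1$ at $\beta$ and $0$ at the other conjugates. Round the coefficients of $ye(X)$ to obtain $a'\in\Z[X]$. All conjugates of $y-a'(\beta)$ are $O(1+\langle y\rangle)$. Hence $y-a'(\beta)=a''(\beta)$ for some $a''\in\Z[X]$ with $\deg a''<\deg f$ and $|a''|\ll1+\langle y\rangle$. The coefficients of $a=a'+a''$ differ from those of $ye$ by $O(1+\langle y\rangle)$. This suffices if $A=\Z$. If $A=\N$, we also use that for $0\le j<t$ the coefficient of $X^j$ in $e$ is $f'(\beta)^{-1}\sum_{i\ge t-j}c_i\beta^{t-j-1-i}>0$.
\end{proof}

For exact signed expansions, the next lemma is due to Frougny and Steiner \cite{FS}. The cutting argument that follows it is also modeled on theirs.

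\begin{lemma}\label{lemma_bounded}
The coefficients of optimal polynomials are bounded by a constant $B$. Consequently, if $a=X^na_1+a_0$ is optimal for $y$ and $\deg a_0<n$, then
\begin{equation}\label{eqn_state}
a_1(\beta)=\beta^{-n}y+O(1)\qquad\text{and}\qquad\langle a_1(\beta)\rangle=O(1).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ with $4C_1\le\beta^i$. For large $j$, put $D=\lceil\beta^{i+j}\rceil+1$ and $y'=(D-\beta^{i+j})\beta^j$. Then $\beta^j\le y'\le2\beta^j$ and $\langle y'\rangle=o(\beta^j)$. Fix $j$ so large that Lemma \ref{lemma_cone} applies to $y'$. Then $D\beta^j=\beta^{i+2j}+y'$ is the value of a polynomial in $A[X]$ of weight at most $1+2C_1\beta^j<D$. So in an optimal polynomial, the coefficients of degree at least $j$ have modulus less than $D$. If the part of degree less than $j$ has weight $k$, then it can be replaced greedily by a polynomial of weight $O(\log(2+k))$. Thus $k=O(1)$.
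\end{proof}

We now choose the places at which to cut an expansion. Write $1=\sum_{j\ge1}d_j\beta^{-j}$ with integers $0\le d_j\le\beta$ and $d_1\ge1$, for instance greedily. A \textit{block} is a string $(d_1,\dots,d_{j-1},e)$ with $0\le e<d_j$. In this section a \textit{word} is a concatenation of blocks. For a word $b$ of length $L$ with digits $e_1,\dots,e_L$, put
\[
b(\beta)=\sum_i e_i\beta^{L-i},\qquad \varphi_b(x)=\beta^{-L}(b(\beta)+x).
\]
As $b$ runs over the blocks, the intervals $\varphi_b([0,1))$ partition $[0,1)$. Hence a uniform point of $[0,1)$ is coded by independent, identically distributed blocks.

Let $Z$ be the finite set of numbers $a(\beta)-b(\beta)\in[-1,1]$, where $b$ is a word and $a\in\Z[X]$ has coefficients bounded by $B$. Note that $0\in Z$. Fix a word $q$ such that the interval $Q=\varphi_q([0,1))$ is at distance $\delta>0$ from $Z$. For a word $b$, put
\[
V(b)\ =\ \min_{x\in Q}W(b(\beta)+x).
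\]

\begin{lemma}\label{lemma_cut}
Uniformly over words $b$, points $x\in Q$ and integers $n\ge0$,
\begin{equation}\label{eqn_cut}
W\big(\beta^n(b(\beta)+x)\big)\ =\ V(b)+W(\beta^nx)+O(1).
\end{equation}
If the word $b'$ begins with the blocks of $q$, then $V(bb')=V(b)+V(b')+O(1)$.
\end{lemma}

\begin{proof}
Suppose that $\xi,\xi'$ are bounded, $W(\beta^n\xi)$ is defined, $\xi'\ge\delta$, and $\xi'-\xi\in\Z[\beta]$ with $\langle\xi'-\xi\rangle$ bounded. We claim that
\begin{equation}\label{eqn_top}
W(\beta^n\xi')\ \le\ W(\beta^n\xi)+O(1).
\end{equation}
Let $D$ be a large constant. We may assume that $n\ge D$. Let $X^{n-D}a_1+a_0$ be optimal for $\beta^n\xi$, with $\deg a_0<n-D$, and put $y=a_1(\beta)+\beta^D(\xi'-\xi)$. By Equation \eqref{eqn_state}, $y=\beta^D\xi'+O(1)$ and $\langle y\rangle=O(1)$, uniformly in $D$. For $D$ large enough, Lemma \ref{lemma_cone} gives $a_1'\in A[X]$ of weight $O(\beta^D)$ with $a_1'(\beta)=y$. Replacing $a_1$ by $a_1'$ proves the claim.

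For the upper bound in Equation \eqref{eqn_cut}, take $x'\in Q$ and $a$ optimal for $b(\beta)+x'$ with $|a|=V(b)$. Then $z=a(\beta)-b(\beta)$ lies in $Z$ and $z\le x'$. Hence $z$ lies to the left of $Q$, and $x-z\ge\delta$. The left side of Equation \eqref{eqn_cut} is at most $|a|+W(\beta^n(x-z))$, and Equation \eqref{eqn_top} applies.

For the lower bound, let $X^na_1+a_0$ be optimal for $\beta^n(b(\beta)+x)$, with $\deg a_0<n$. Then $\xi=b(\beta)+x-a_1(\beta)$ is bounded, and it is non-negative if $A=\N$. Thus $V(b)\le|a_1|+W(\xi)=|a_1|+O(1)$. By Equation \eqref{eqn_top}, also $W(\beta^nx)\le W(\beta^n\xi)+O(1)\le|a_0|+O(1)$.

Finally, let $b'$ have length $L$ and let $x\in Q$. Then $\varphi_{b'}(x)\in Q$, so Equation \eqref{eqn_cut} with $n=L$ gives $W((bb')(\beta)+x)=V(b)+W(b'(\beta)+x)+O(1)$. Now apply the case $n=0$ to $bb'$ and to $b'$.
\end{proof}

Thus $V$ behaves like a quasimorphism. Central limit theorems for quasimorphisms on groups are due to Bj\"orklund and Hartnick \cite{BH}. In our setting a direct argument is short.

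\begin{proposition}\label{prop_clt}
There are $\mu,\sigma>0$ such that, for $y$ uniform on $[0,Y]$ and $Y\to\infty$, the variable $(W(y)-\mu\log_\beta Y)/\sqrt{\log_\beta Y}$ converges in distribution to $\mathcal N(0,\sigma^2)$.
\end{proposition}

\begin{proof}
Let $x$ be uniform on $Q$, and suppose that $q$ consists of $r$ blocks. Collect the blocks of $x$ in consecutive groups of $r$, and cut before each group equal to $q$. This gives independent, identically distributed words $b_1,b_2,\dots$, each beginning with $q$, whose lengths have finite variance and mean $\ell$. Moreover $x=\varphi_{b_1\cdots b_k}(x_k)$, where $x_k$ is uniform on $Q$ and independent of $b_1,\dots,b_k$. Let $L_k$ be the length of $b_1\cdots b_k$.

\textit{Step 1: a fixed number of words.} We have $V(b)\le|b|$, so $V(b_1\cdots b_k)$ has finite variance. By Lemma \ref{lemma_cut} its mean is additive in $k$ up to $O(1)$, and therefore equals $\mu\ell k+O(1)$ for some $\mu$. For an interval $I$ of indices, let $b_I$ be the corresponding concatenation, and let $S_I$ be $V(b_I)-\mu\,\mathrm{length}(b_I)$ minus its mean. Write $S_k=S_{[1,k]}$. For adjacent intervals, $S_{I\cup I'}=S_I+S_{I'}+O(1)$.

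Let $e_j$ be the supremum of $\|S_I-\sum_i S_{I_i}\|_2$ over all partitions of an interval $I$ into at most $2^j$ intervals $I_i$. Split such a partition into two halves. Their errors are centered and independent, so $e_j\le\sqrt2\,e_{j-1}+C$. Hence $e_j\ll2^{j/2}$. For fixed $K$ it follows that $S_k/\sqrt k$ is within $O(K^{-1/2})+o(1)$ in $L^2$ of $k^{-1/2}$ times a sum of $\lfloor k/K\rfloor$ independent copies of $S_K$. Let $k\to\infty$ and then $K\to\infty$. We find that $\Var(S_k)/k$ has a limit $\sigma^2\ell$, and that $S_k/\sqrt{k\ell}$ converges in distribution to $\mathcal N(0,\sigma^2)$.

\textit{Step 2: a fixed number of digits.} Put $k=\lfloor(n-n^{3/5})/\ell\rfloor$ and $n'=n-L_k$. With probability $1-o(1)$ we have $\frac12n^{3/5}\le n'\le2n^{3/5}$, and then Lemma \ref{lemma_cut} gives
\[
W(\beta^nx)-\mu n\ =\ S_k+\big(W(\beta^{n'}x_k)-\mu n'\big)+O(1).
\]
The middle term is trivially $O(n^{3/5})$. So the left side is $O(n^{3/5})$ with probability $1-o(1)$. Since $x_k$ is independent of $n'$, we may apply this conclusion to the middle term, which is therefore $O(n^{9/25})$ with probability $1-o(1)$. Thus $(W(\beta^nx)-\mu n)/\sqrt n$ converges to $\mathcal N(0,\sigma^2)$.

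\textit{Step 3: positivity of the constants.} For $0\le y\le\beta^n$, the number $a_1(\beta)$ in Equation \eqref{eqn_state} has $O(1)$ possible values. If $\varepsilon$ is small, there are $o(\beta^n)$ integer polynomials of degree less than $n$ and weight at most $\varepsilon n$. Hence $W(y)\le\varepsilon n$ only on a subset of $[0,\beta^n]$ of measure $o(\beta^n)$. This shows that $\mu\ge\varepsilon$.

Let $b^*$ be $q$ followed by $rK$ zeros. This is a possible value of $b_j$, since $0\notin Q$, and $V(b^*)\le|q|$. If $K$ is a large constant, then Lemma \ref{lemma_cut} gives
\[
\E[S_k\mid b_j=b^*]\ =\ V(b^*)-\mu\,\mathrm{length}(b^*)+O(1)\ \le\ -1\qquad(1\le j\le k).
\]
The variables $\E[S_k\mid b_j]$ are the projections of $S_k$ onto mutually orthogonal subspaces of $L^2$. Therefore $\Var S_k\ge k\,\P(b_1=b^*)$, and $\sigma>0$.

\textit{Step 4: general intervals.} By Lemma \ref{lemma_cut}, the limit in Step 2 also holds for $x$ uniform on $\varphi_b(Q)$, for any fixed word $b$. These intervals are nested or disjoint, and almost every point of $[0,1)$ lies in arbitrarily short ones. So each interval $[0,\theta]$ with $1/\beta\le\theta\le1$ is a disjoint union of them, up to a null set. The limit therefore holds for $x$ uniform on $[0,\theta]$. It is uniform in $\theta$ by compactness, since the law of $x$ is continuous in total variation. Writing $Y=\theta\beta^n$ completes the proof.
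\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_plrs}(1) and the Pisot case of Theorem \ref{thm_signed}]
Write $w_A$ for $w$ or $w^\pm$, as appropriate. If $A=\Z$, then $H_j=\lambda\beta^j+O(1)$ with $\lambda=1$. If $A=\N$, then $H_j=\lambda\beta^j+O((j+1)^t)$, and numbers of size $O(N)$ involve only indices $j\ll\log N$. Hence there is $E=(\log N)^C$ such that $|\sum a_jH_j-\lambda a(\beta)|\le E$ for every optimal representation $a$, for $w_A$ or for $W$, of a number of size $O(N)$. Correcting this error greedily gives
\[
W\Big(\frac{m+u+E}{\lambda}\Big)-O(\log E)\ \le\ w_A(m)\ \le\ W\Big(\frac{m-u-E}{\lambda}\Big)+O(\log E)
\]
for $E+1\le m\le N$ and $0\le u<1$. Take $m=m_N$ and $u$ uniform and independent. The laws of both arguments are within $o(1)$ in total variation of the uniform law on $[0,N/\lambda]$. By Proposition \ref{prop_clt} both bounds have the same normal limit, and hence so does $w_A(m_N)$.
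\end{proof}

\section{Preliminaries, continued}\label{section_fourier}

We now turn to bases that are not Pisot numbers. Their arithmetic enters through
\[
\Phi(L)\ =\ \min_{1/(2\beta)\le\xi\le1/2}\ \sum_{0\le i<L}\|\xi\beta^i\|^2 .
\]
Note that $\Phi(L)\ge1/(4\beta^2)$ for $L\ge1$. The three parts of the next proposition go back to Pisot (see \cite{Sa}), to Bufetov and Solomyak \cite{BS}, and to Erd\H{o}s and Kahane (see \cite{PSS}), respectively. Appendix \ref{appendix_phi} derives them in the form stated here.

\begin{proposition}\label{prop_phi}
Let $\beta>1$.
\begin{enumerate}
\item If $\beta$ is not a Pisot number, then $\Phi(L)\to\infty$.
\item If $\beta$ is an algebraic integer with another conjugate of modulus greater than $1$, then $\Phi(L)\gg\log L$.
\item For almost every $\beta$, we have $\Phi(L)\gg_\beta L$.
\end{enumerate}
\end{proposition}

\begin{definition}
Let $\Gamma_n$ be the least value of $p_0+\dots+p_{n-1}$ over all $p_k\ge0$ such that
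\begin{equation}\label{eqn_weights}
\sum_{k<n}p_k\|\theta H_k\|^2\ \ge\ 1\qquad\text{for all }\theta\in H_n^{-1}\Z\setminus\Z .
\end{equation}
\end{definition}

Give $\Z/H_n\Z$ the uniform measure, and put $\Delta_kF(m)=F(m+H_k)-F(m)$. The operator $\Delta_k$ multiplies the Fourier coefficient at $\theta$ by a number of modulus at least $4\|\theta H_k\|$. So Parseval's identity gives the Poincar\'e inequality
\begin{equation}\label{eqn_poincare}
\Var F\ \le\ \Gamma_n\max_{k<n}\|\Delta_kF\|_2^2 .
\end{equation}

\begin{proposition}\label{prop_gamma}
Let $H$ have base $\beta$. In the three cases of Proposition \ref{prop_phi} we have, respectively, $\Gamma_n=o(n)$, $\Gamma_n\ll n/\log n$, and $\Gamma_n\ll\log n$.
\end{proposition}

\begin{proof}
It suffices to consider $1/H_n\le\theta\le1/2$. Choose $j\in\Z$ with $\xi=\theta\lambda\beta^j\in(1/(2\beta),1/2]$. Fix $0<\varepsilon<1$ with $\gamma^{1+\varepsilon}<\beta$. By Equation \eqref{eqn_base}, $\theta H_{j+i}=\xi\beta^i+O(\beta^{-j}\gamma^{j+i})$. Hence, for $j$ larger than a constant,
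\begin{equation}\label{eqn_window}
\sum_{j\le k<j+L}\|\theta H_k\|^2\ \ge\ \tfrac14\Phi(L)\qquad\text{whenever }1\le L\le\min(\varepsilon j,n-j).
\end{equation}
Also let $k^*$ be the largest index with $\theta H_{k^*}\le1/2$. Then $0\le k^*<n$, $k^*=j+O(1)$, and $\|\theta H_{k^*}\|\gg1$.

Given $L$, take $p_k=4/\Phi(L)$, increased by a large constant when $k$ is within $CL$ of $0$ or $n$. Equation \eqref{eqn_weights} follows from Equation \eqref{eqn_window} when that applies, and from the term $k^*$ otherwise. Thus $\Gamma_n\ll n/\Phi(L)+L$. The choice $L=\lfloor\sqrt n\rfloor$ settles the first two cases.

In the third case take $p_k=C/\min(k+1,n-k)$. If $j$ is within $O(1)$ of $0$ or $n$, use the term $k^*$. Otherwise use Equation \eqref{eqn_window} with $L=\lfloor\min(\varepsilon j,n-j)\rfloor$, noting that $\min(k+1,n-k)\ll L$ in that sum.
\end{proof}

\section{Non-Pisot base implies superconcentration}\label{section_nonpisot}

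The signed case is now immediate.

\begin{proof}[Proof of the non-Pisot case of Theorem \ref{thm_signed}]
Take the least $n$ with $H_n>N$, and regard $w^\pm$ on $\{0,\dots,H_n-1\}$ as a function $F$ on $\Z/H_n\Z$. Then $|\Delta_kF|\le2$, and so
\[
\Var w^\pm(m_N)\ \le\ \frac{H_n}{N}\Var F\ \ll\ \Gamma_n\ =\ o(\log N).\qedhere
\]
\end{proof}

For unsigned sums, adding a term raises $w$ by at most $1$, but it may lower $w$ by a large amount. We show that large drops are rare.

\begin{lemma}\label{lemma_drop}
Let $H$ be a PLRS, and suppose that $F:\Z/H_n\Z\to\R$ satisfies $\Delta_kF\le1$ for all $k<n$. Then $\P(\Delta_kF\le-R)\le2e^{-cR}$ for all $k<n$ and $R>0$. Moreover, $\|F-\E F\|_4^2\ll\Gamma_n$.
\end{lemma}

\begin{proof}
The hypothesis gives $F(m+y)\le F(m)+w(y)$ for $0\le y\le H_n$. Let $S=\{\Delta_kF\le-R\}$ and $r=\lfloor R/(2C_0t)\rfloor$. We may assume that $S$ is nonempty and $r\ge1$. Since $-H_k\equiv H_n-H_k$, Lemma \ref{lemma_borrow}(1) gives $R\le C_0(n-k)$. Hence $k+rt\le n$.

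Take $y_0,\dots,y_{2^r}$ from Lemma \ref{lemma_borrow}(2). Given $m$, let $i_1<\dots<i_p$ be the indices $i<2^r$ with $m+y_i\in S$. Consider the path
\[
m,\quad m+y_{i_1},\quad m+y_{i_1}+H_k,\quad m+y_{i_2},\quad\dots,\quad m+y_{i_p}+H_k,\quad m+y_{2^r}.
\]
Each of the $p$ displayed steps by $H_k$ lowers $F$ by at least $R$. Each of the other $p+1$ steps raises it by at most $C_0r\le R/2$. Thus $F(m+y_{2^r})-F(m)\le(1-p)R/2$. The left side has mean zero, so $2^r\,\P(S)=\E p\le1$. This proves the first assertion.

In particular $\|\Delta_kF\|_4\ll1$. Assume that $\E F=0$. Applying Equation \eqref{eqn_poincare} to $F$ gives $\|F\|_2^2\ll\Gamma_n$. Since $\|\Delta_k(F^2)\|_2\le2\|F\|_4\|\Delta_kF\|_4$, applying it to $F^2$ gives $\|F\|_4^4\ll\Gamma_n^2+\Gamma_n\|F\|_4^2$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_plrs}(2)]
Let $F_n(m)$ be the least number of terms of index less than $n$ whose sum is congruent to $m$ modulo $H_n$. Then $\Delta_kF_n\le1$. By Remark \ref{remark_salem}, Proposition \ref{prop_gamma} and Lemma \ref{lemma_drop},
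\begin{equation}\label{eqn_cyclic}
\|F_n-\E F_n\|_4\ \ll\ \sqrt{n/\log n}.
\end{equation}

For each residue class fix a minimizing sum $m'=\sum_{j<n}a_jH_j$. If $a_j\ge D$ for an integer $D\ge1$, then $F_n(m-DH_j)\le F_n(m)-D$. Therefore $\P(a_j\ge D)\le2\,\P(|F_n-\E F_n|\ge D/2)$. It follows that $\|a_j\|_4\ll\sqrt{n/\log n}$, and so
\begin{equation}\label{eqn_representative}
\|m'\|_4\ \ll\ H_n\sqrt{n/\log n}.
\end{equation}
If $m\ge m'$, then adding copies of $H_n$ gives $w(m)\le F_n(m)+m/H_n$. In the other direction, Lemma \ref{lemma_borrow}(3) gives $F_n(m)\le w(m)+C_0m/H_n$.

Now let $m$ be a uniform integer in $(Y/4,Y]$, with $Y$ large, and put $v=\log Y/\log\log Y$. For $1\le K\le\log Y$, choose $n$ with $H_n\asymp Y/(K\sqrt v)$. Then $n\asymp\log Y$, and each residue class modulo $H_n$ has probability at most $2/H_n$. By Equations \eqref{eqn_cyclic} and \eqref{eqn_representative}, with probability $1-O(K^{-4})$ we have $m\ge m'$ and
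\[
w(m)\ =\ \E F_n+O(K\sqrt v).
\]
Once $K$ exceeds a constant, this range contains the median of $w(m)$. So $w(m)$ differs from its median by more than $CK\sqrt v$ with probability $O(K^{-4})$. For $K>\log Y$ that probability is zero. Hence the variance of $w$ on $(Y/4,Y]$ is $O(v)$.

Finally, apply this with $Y=2^{-i}N$ for $i\ge0$, the windows with bounded $Y$ being trivial. Consecutive windows overlap in a fixed proportion of each, so their means differ by $O(\sqrt{\log N/\log\log N})$. Therefore
\[
\Var w(m_N)\ \ll\ \sum_{i\ge0}2^{-i}(1+i)^2\,\frac{\log N}{\log\log N}\ \ll\ \frac{\log N}{\log\log N}.\qedhere
\]
\end{proof}

\section{Almost every base attains the counting bound}\label{section_typical}

Put $h(\alpha)=(1+\alpha)\log(1+\alpha)-\alpha\log\alpha$. This function is increasing and concave, and $h(\kappa)=\log\beta$. In this section a \textit{word} is any finite string over $\N$. Most of the work goes into the following statement.

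\begin{proposition}\label{prop_separated}
For almost every $\beta>1$ and all sufficiently large $n$, there are at least $\beta^n\exp(-(\log n)^{7/2})$ words $u$ of length $n$, with weight at most $\kappa n$ and digits at most $\log^2n$, whose values $\sum u_i\beta^{n-i}$ are pairwise at distance at least $n$.
\end{proposition}

We restrict $\beta$ to a compact subinterval of $(1,\infty)$. Until the proposition is proved, all constants depend only on this interval, and $n$ is large. Fix a possible value $k$ of $\lfloor\kappa(\beta)n\rfloor$, and put
\[
\alpha=k/n,\qquad \rho=e^{-h(\alpha)},\qquad s=h'(\alpha),\qquad\Lambda=\log^2n,\qquad\eta=(\log\log n)^{-3}.
\]
The bases that give this $k$ have $z=1/\beta$ in an interval $J=[\rho-C/n,\rho]$. Thus $\rho^T\ll z^T\le\rho^T$ for $z\in J$ and $T\le n$. Fix a compact interval $J_0\subset(0,1)$ containing a fixed neighborhood of all these intervals $J$. We call a subset of $J$ \textit{negligible} if its measure is at most $n^{O(1)}e^{-\Lambda}$.

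\subsection{Counting collisions}

Choose digits independently, taking the value $a$ with probability $(1-e^{-s})e^{-sa}$. A digit has mean $\alpha$, and a word $u$ of length $T$ has probability
\begin{equation}\label{eqn_prob}
P(u)\ =\ \rho^Te^{-s(|u|-\alpha T)}.
\end{equation}

\begin{definition}
Let $3\le B\le\Lambda$. A set $\cW$ of words of length at most $n$ is \textit{$B$-regular} if it contains all contiguous subwords of its members, its digits are at most $B$, and $P(u)\le\rho^Te^{\eta T+\Lambda}$ for each $u\in\cW$ of length $T$.
\end{definition}

For words $u,v$ of length $T$, put $F_{u,v}(z)=\sum_{i=1}^T(u_i-v_i)z^i$. With sums running over words of length $T$ in a $B$-regular set $\cW$, define
\begin{align*}
D_T(z)&\ =\ \rho^{-T}\sum_{u_1\ne v_1}P(u)P(v)\,\mathbf 1\{|F_{u,v}(z)|\le n\rho^T\},\\
A_T(z)&\ =\ \rho^{-T}\sup_{y\in\R}\ \sum_{u,v}P(u)P(v)\,\mathbf 1\{|F_{u,v}(z)-y|\le n\rho^T\},
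\end{align*}
and set $D_0=1$. For $z\in J$ we have
\begin{equation}\label{eqn_AD}
D_T(z)\ \le\ A_T(z)\ \ll\ \sum_{j=0}^Te^{\eta j+\Lambda}D_{T-j}(z).
\end{equation}
To see the second inequality, divide $\R$ into cells of length $nz^T$. By Cauchy--Schwarz, the sum defining $A_T$ is at most a constant times the mass of the pairs for which $\sum u_iz^i$ and $\sum v_iz^i$ share a cell. Sort these pairs by the length $j$ of their longest common prefix. The squared probabilities of the prefixes sum to at most $\rho^je^{\eta j+\Lambda}$, and the suffixes contribute at most $\rho^{T-j}D_{T-j}(z)$.

\subsection{Comparing sublevel sets}

The polynomials $F_{u,v}$ may have multiple zeros, so the measure of $\{|F_{u,v}|\le\varepsilon\}$ need not be $O(\varepsilon)$. Instead of bounding it directly, we compare it with the measure of a larger sublevel set. We begin with a standard consequence of the Remez inequality (see \cite{BE}).

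\begin{lemma}\label{lemma_remez}
Let $B\ge3$. Suppose that $F\in\Z[z]$, that $F(0)\ne0$, and that the coefficient of $z^i$ has modulus at most $B(i+1)$. Put $M=C\log B$. For every interval $I\subset J_0$ and every $E\subset I$ of positive measure,
\[
\sup_I|F|\ \ge\ \Big(\frac{|I|}{C}\Big)^M\qquad\text{and}\qquad\sup_E|F|\ \ge\ \Big(\frac{|E|}{C|I|}\Big)^M\sup_I|F|.
\]
\end{lemma}

\begin{proof}
Fix $\max J_0<r_1<r_2<1$. We have $|F(0)|\ge1$, and $|F|\ll B$ on $|z|\le r_2$. By Jensen's formula, $F$ has $p\ll\log B$ zeros in $|z|\le r_1$. Let $Q$ be the monic polynomial with these zeros. Then $F/Q$ has no zero in $|z|\le r_1$, has modulus at least $1$ at the origin, and is bounded by $B^C$ on $|z|\le r_2$ by the maximum principle. Harnack's inequality gives $B^{-C}\le|F/Q|\le B^C$ on $J_0$. The lemma now follows from the Chebyshev and Remez inequalities $\sup_I|Q|\ge(|I|/4)^p$ and $\sup_I|Q|\le(4|I|/|E|)^p\sup_E|Q|$.
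\end{proof}

For measurable $G\subset J$, let $G'$ be the set of $z\in G$ such that $|I\cap G|\ge|I|/2$ for every interval $I$ centered at $z$ of radius at most $e^{-\Lambda}$. The Hardy--Littlewood maximal inequality gives
\begin{equation}\label{eqn_maximal}
|J\setminus G'|\ \ll\ |J\setminus G|+e^{-\Lambda}.
\end{equation}

\begin{lemma}\label{lemma_compare}
Let $F=F_{u,v}$, where $u_1\ne v_1$ and all digits are at most $B$, with $3\le B\le\Lambda$. Let $0<\delta\le\exp(-\log^3n)$ and $0<\varepsilon\le\delta^2/2$. Then
\begin{align}
|\{z\in G':|F|\le\varepsilon,\ |F'|>\delta\}|&\ \ll\ n\varepsilon\delta^{-2}\,|\{z\in G:|F|\le\delta^2\}|,\label{eqn_steep}\\
|\{z\in G':|F|\le n\delta/2,\ |F'|\le n^2\delta\}|&\ \ll\ n\delta^{c/\log^2B}\,|\{z\in G:|F|\le n\delta\}|.\label{eqn_flat}
\end{align}
\end{lemma}

\begin{proof}
In each case let $E$ be the set on the left and $\omega$ the factor on the right. For every $z\in E$ we find an interval $I$ centered at $z$, of radius at most $e^{-\Lambda}$, on which the inequality on the right holds and for which $|E\cap I|\ll\omega|I|$. This suffices. Indeed, a compact subset of $E$ is covered by finitely many such intervals with overlap at most two, and each satisfies $|I|\le2|I\cap G|$.

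For Equation \eqref{eqn_steep}, put $d=|F'(z)|>\delta$ and let $I$ have radius $\delta^2/(2nd)$. Since $|F''|\le n$ on $J_0$, we have $d/2\le|F'|\le2d$ on $I$. Hence $|F|\le\varepsilon+\delta^2/n\le\delta^2$ on $I$, and $|E\cap I|\le4\varepsilon/d=4n\varepsilon\delta^{-2}|I|$.

For Equation \eqref{eqn_flat}, let $I\subset J_0$ be the largest interval centered at $z$ on which $|F|\le n\delta$. Lemma \ref{lemma_remez}, applied to the polynomial $F(X)/X$, gives $|I|\le\delta^{1/(2M)}\le e^{-\Lambda}$. So $|F|=n\delta$ at an endpoint of $I$, and therefore $\sup_I|F'|\ge n\delta/|I|$. Applying Lemma \ref{lemma_remez} to $F'$ gives
\[
|E\cap I|/|I|\ \ll\ (n|I|)^{1/M}\ \le\ n\delta^{1/(2M^2)}.\qedhere
\]
\end{proof}

\subsection{Induction on scales}

Collisions with a large derivative reduce to collisions of words of half the length. Collisions with a small derivative gain an exponential factor from Equation \eqref{eqn_flat}. Iterating these two facts turns an exponential bound on $D_T$ into a uniform one.

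\begin{lemma}\label{lemma_bootstrap}
Let $\cW$ be $B$-regular, $h_0>0$ and $K\ge\log^3n$. Suppose that $D_T(z)\le e^{h_0T+K}$ for all $T\le n$ and all $z$ outside a negligible set. Then, outside a negligible set,
\[
\log D_T(z)\ \le\ CK\eta^{-1}\exp(Ch_0\log^2B)\qquad\text{for all }T\le n.
\]
\end{lemma}

\begin{proof}
Let $\theta$ be a sufficiently small constant multiple of $1/\log^2B$. Put $T_0=K/\eta$, $T^*=T_0e^{h_0/\theta}$, and
\[
g(T)\ =\ \theta\int_0^T\max\big(0,\log(T^*/x)\big)\,dx .
\]
The function $g$ is nondecreasing and at most $\theta T^*$, and $g(T)\ge h_0T$ for $T\le T_0$. Also
\begin{equation}\label{eqn_g}
g(a)+g(b)-g(a+b)\ \le\ \theta\int_0^a\log(1+b/x)\,dx\ \le\ \theta(a+b).
\end{equation}
We construct sets $J\supset G_0\supset G_1\supset\cdots$ with $|J\setminus G_{r+1}|\ll|J\setminus G_r|+ne^{-\Lambda}$ such that
\begin{equation}\label{eqn_induction}
\log D_T(z)\ \le\ g(T)+K+2r\Lambda\qquad\text{for }z\in G_r,\quad T\le\min(n,(5/4)^rT_0).
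\end{equation}
Only $O(\log n)$ steps are needed. Hence $r\Lambda\ll K$ throughout, the last set has negligible complement, and the lemma follows.

The hypothesis supplies $G_0$. Suppose that $G_r$ is given, and let
\[
(5/4)^rT_0<T\le\min(n,(5/4)^{r+1}T_0),\qquad S=\lfloor T/4\rfloor,\qquad\delta=\rho^S.
\]
Then $\delta\le\exp(-\log^3n)$, and Equation \eqref{eqn_induction} applies to all lengths up to $T-S\le4T/5$. Write $D_T=D^++D^-$, where $D^+$ collects the pairs with $|F_{u,v}'(z)|>\delta$.

For $D^+$, apply Equation \eqref{eqn_steep} with $\varepsilon=n\rho^T$ to each pair. Truncating $u$ and $v$ to their first $2S$ digits changes $F_{u,v}$ by $O(B\delta^2)$ on $J$. So if $|F_{u,v}(z)|\le\delta^2$, then the truncated pair is counted by $D_{2S}(z)$. Thus
\[
\int_{G_r'}D^+\ \ll\ n^2\int_{G_r}D_{2S}\ \le\ n^2\exp(g(T)+K+2r\Lambda).
\]

For a pair counted by $D^-(z)$, let $F$ be the polynomial of the first $S$ digits. Then
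\[
|F(z)|\le n\rho^T+O(B\delta)\le n\delta/2,\qquad |F'(z)|\le\delta+O(BS\delta)\le n^2\delta .
\]
Given these digits, the admissible pairs of suffixes have mass $O(\rho^{T-S}A_{T-S}(z))$. Applying Equation \eqref{eqn_flat} to each $F$ gives
\[
\int_{G_r'}D^-\ \ll\ n\delta^{c/\log^2B}\,\sup_{G_r}A_{T-S}\int_{G_r}D_S .
\]
By Equations \eqref{eqn_AD}, \eqref{eqn_g} and \eqref{eqn_induction}, and since $K\le\eta T$, it follows that
\[
\log\int_{G_r'}D^-\ \le\ g(T)+\theta T-\frac{cT}{\log^2B}+O(\eta T).
\]
Here $c$ does not depend on $\theta$, and $\eta\log^2B\to0$. So our choice of $\theta$ makes the right side at most $g(T)$.

Hence $\int_{G_r'}D_T\le\exp(g(T)+K+(2r+1)\Lambda)$. By Markov's inequality, Equation \eqref{eqn_induction} holds for $r+1$ and this $T$ on all of $G_r'$ except a set of measure at most $e^{-\Lambda}$. Remove these sets, for all $T$ in our range, to obtain $G_{r+1}$. Equation \eqref{eqn_maximal} gives the required bound on its complement.
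\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_separated}]
We apply Lemma \ref{lemma_bootstrap} twice, first with the large digits removed. Put $B_1=\log\log n$, and let $\bar u$ be $u$ with each digit greater than $B_1$ replaced by $0$. Let $\cW$ consist of the words of length at most $n$, with digits at most $\Lambda$, in which every contiguous subword $y$ satisfies $P(\bar y)\le\rho^Te^{\eta T+\Lambda}$, where $T$ is the length of $y$. Since $P(y)\le P(\bar y)$, the set $\cW$ is $\Lambda$-regular. The set $\overline{\cW}=\{\bar u:u\in\cW\}$ is $B_1$-regular.

For $\overline{\cW}$, use the trivial bound $D_T\le\rho^{-T}$ with $K=\log^3n$. Lemma \ref{lemma_bootstrap} and Equation \eqref{eqn_AD} give $A_T\le e^{\eta T+K_1}$ outside a negligible set, where $\log^3 n\le K_1=(\log n)^{3+o(1)}$. Each $u\in\cW$ is $\bar u+e$, where the digits of $e$ are zero or greater than $B_1$, and $P(u)=P(\bar u)e^{-s|e|}$. Fixing the parts $e$ of two words only translates $y$ in the definition of $A_T$. So passing from $\overline{\cW}$ to $\cW$ multiplies $A_T$ by at most
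\[
\Big(1+\sum_{a>B_1}e^{-sa}\Big)^{2T}\ \le\ e^{\eta T}.
\]
Now apply Lemma \ref{lemma_bootstrap} to $\cW$ with $h_0=2\eta$ and $K=K_1$. Outside a negligible set we obtain
\begin{equation}\label{eqn_final_D}
\max_{T\le n}D_T(z)\ \le\ \exp\big((\log n)^{3+o(1)}\big).
\end{equation}

A random word of length $n$ lies in $\cW$ with probability $1-O(n^{-10})$. Indeed, a digit exceeds $\Lambda$ with probability at most $e^{-s\Lambda}$. By Equation \eqref{eqn_prob}, a subword $y$ fails the other condition only if $|\bar y|<\alpha T-(\eta T+\Lambda)/s$. The digits of $\bar y$ lie in $[0,B_1]$ and have mean $\alpha-o(\eta)$, so Hoeffding's inequality bounds this probability by $\exp(-c\eta\Lambda/B_1^2)$. Both bounds decay faster than any power of $n$.

We now impose a barrier, as is customary for branching random walks (see \cite{AR}). Let $\mathcal S$ be the set of $u\in\cW$ of length $n$ and weight $k$ such that $u_1+\dots+u_j\ge\alpha j$ for all $j$. The words of length $n$ and weight $k$ have total probability $\gg n^{-1/2}$ by Stirling's formula. Each has a cyclic shift satisfying the barrier inequalities. Hence $P(\mathcal S)\ge n^{-2}$.

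A prefix of length $j$ of a word in $\mathcal S$ has probability at most $\rho^j$. As in the proof of Equation \eqref{eqn_AD}, the pairs from $\mathcal S$ that share a cell of length $nz^n$ therefore have mass at most $\rho^n\sum_{j\le n}D_{n-j}(z)$. By Cauchy--Schwarz and Equation \eqref{eqn_final_D}, the values $\sum u_iz^i$ with $u\in\mathcal S$ meet at least $\beta^n\exp(-(\log n)^{3+o(1)})$ cells. Choosing one word from every second occupied cell gives the required set.

For each $n$ there are $O(n)$ values of $k$, so the measures of the exceptional sets are summable in $n$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{From many integers to almost all integers}

It remains to fill the gaps with a few random summands. This step is analogous to Shmerkin's use of Fourier decay in \cite{Sh1}.

\begin{proof}[Proof of Theorem \ref{thm_typical}]
Let $\beta$ satisfy Propositions \ref{prop_phi}(3) and \ref{prop_separated}, and let $H$ have base $\beta$. Choose $0<a<1$ with $\gamma<\beta^a$. Given $n$, put $n_0=n$ and $n_{i+1}=\lceil an_i\rceil$, stopping when $n_i$ falls below a large constant. On each window of indices $[n_{i+1},n_i)$, take as coefficients one of the words of length $n_i-n_{i+1}$ given by Proposition \ref{prop_separated}, with its first digit at the highest index.

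Different choices give different sums of terms of $H$. Indeed, if they first differ in the window $[n_{i+1},n_i)$, then the main terms there differ by $\gg n_i\beta^{n_{i+1}}$. The errors from Equation \eqref{eqn_base} and all later windows contribute only $O(\beta^{n_{i+1}}\log^2n_i)$.

There are $O(\log n)$ windows. So we obtain at least $\beta^n\exp(-C(\log n)^{9/2})$ integers of size $O(H_n\log^2n)$, each a sum of at most $\kappa n$ terms. Their residues form a subset of $\Z/H_n\Z$ of density $d\ge\exp(-C(\log n)^{9/2})$.

Take optimal weights $p_k$ in Equation \eqref{eqn_weights}. Consider the random step that equals $0$ with probability $1/2$ and $H_k$ with probability $p_k/(2\Gamma_n)$. Its Fourier coefficient at a nonzero frequency $\theta$ has modulus at most
\[
\sum_{k<n}\frac{p_k}{\Gamma_n}\,|\cos\pi\theta H_k|\ \le\ 1-\frac1{\Gamma_n}.
\]
Add $R=\lfloor(\log n)^{5.6}\rfloor$ independent steps to a uniform element of our set of residues. By Parseval's identity, the density $\phi$ of the result satisfies $\|\phi-1\|_2^2\le e^{-2R/\Gamma_n}/d$. This tends to zero because $\Gamma_n\ll\log n$. Thus all but $o(H_n)$ residue classes contain an integer $0\le m'\ll RH_n$ with $w(m')\le\kappa n+R$.

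Given $N$, choose $n$ with $H_n\asymp N/(\log\log N)^{5.7}$. All but $o(N)$ integers $m\le N$ lie in such a class and exceed its $m'$. Adding copies of $H_n$ gives, for these $m$,
\[
w(m)\ \le\ \kappa n+R+N/H_n\ \le\ \kappa\log_\beta N+O\big((\log\log N)^{5.7}\big).
\]

For the lower bound, let $\nu=\log_\beta N+O(1)$ be the number of terms of $H$ that are at most $N$, and let $k=\lfloor\kappa\nu-\log\log N\rfloor$. By the concavity of $h$, the number of $m\le N$ with $w(m)\le k$ is at most
\[
\binom{\nu+k}{k}\ \le\ e^{\nu h(k/\nu)}\ \le\ \beta^\nu e^{-h'(\kappa)\log\log N}\ =\ o(N).
\]
Since $\log m=\log N+O(\log\log N)$ for all but $o(N)$ integers $m\le N$, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{section_conclusion}

Theorem \ref{thm_plrs}(2) clarifies how the gzd fails to be minimal in a non-Pisot base. By \cite{MW}, its number of summands on $[H_n,H_{n+1})$ has normal fluctuations of order $\sqrt n$, while those of $w$ are $o(\sqrt n)$. To leading order, then, all of the fluctuation comes from the summands that the gzd uses in excess of the minimum.

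Theorem \ref{thm_plrs} does not cover the case in which $\beta$ is a Pisot number and another irreducible factor of $f$ has a root outside the closed unit disk. The signature $(1,6)$, with roots $3$ and $-2$, is an example.

\begin{question}
Is $w$ Gaussian for every PLRS whose dominating root is a Pisot number?
\end{question}

We do not expect the bound in Theorem \ref{thm_plrs}(2) to be sharp. However, the proof of Theorem \ref{thm_typical} averages over $\beta$, and so it gives no information about any particular base.

\begin{question}
If the dominating root of a PLRS is not a Pisot number, is $\Var w(m_N)$ bounded by a power of $\log\log N$?
\end{question}

Finally, the partial representations of $m$ form a tree, and $w(m)$ resembles the minimum of a branching random walk on it. The known asymptotics of such minima \cite{AR} suggest the following refinement of Theorem \ref{thm_typical}, which we have not proved.

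\begin{question}
For almost every $\beta$, is
\[
w(m_N)-\kappa\log_\beta N-\frac{3\log\log N}{2\log(1+1/\kappa)}
\]
bounded in probability?
\end{question}

\appendix

\section{Proof of Proposition \ref{prop_phi}}\label{appendix_phi}

\begin{proof}
Write $\xi\beta^i=K_i+\epsilon_i$ with $K_i\in\Z$ and $|\epsilon_i|\le1/2$.

(1) If $\Phi$ is bounded, then compactness gives $\xi>0$ with $\sum_i\|\xi\beta^i\|^2<\infty$. Pisot's theorem \cite[Chapter I]{Sa} states that this forces $\beta$ to be a Pisot number.

(2) Let $g$ be the minimal polynomial of $\beta$, and let $\zeta_0\ne\beta$ be a root with $|\zeta_0|>1$. Fix an integer $B$ with $|\zeta_0|^{B-1}>\beta$. It suffices to show that, for large $L$, some $i\in[L,BL]$ has $|\epsilon_i|\ge1/|g|$.

Suppose not. Then the integers $K_i$ satisfy the recurrence defined by $g$ on this range. So $K_{L+i}=\sum_{g(\zeta)=0}\alpha_\zeta\zeta^i$ for $0\le i\le(B-1)L$. The $\alpha_\zeta$ are the images of a nonzero element of $\mathbb{Q}(\beta)$ with bounded denominator under the embeddings of that field, and hence $\prod|\alpha_\zeta|\gg1$. On the other hand,
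\[
\epsilon_{L+i}\ =\ (\xi\beta^L-\alpha_\beta)\beta^i-\sum_{\zeta\ne\beta}\alpha_\zeta\zeta^i .
\]
Inverting a Vandermonde matrix at each end of the range gives $|\alpha_\beta|\ll\beta^L$, and $|\alpha_\zeta|\ll\min(1,|\zeta|^{-(B-1)L})$ for $\zeta\ne\beta$. The product tends to zero, a contradiction.

(3) Restrict $\beta$ to an interval $[b,b']$ with $b>1$. For $i$ larger than a constant,
\[
K_{i+2}\ =\ K_{i+1}^2/K_i+O(|\epsilon_i|+|\epsilon_{i+1}|+|\epsilon_{i+2}|).
\]
So $K_i$ and $K_{i+1}$ leave $O(1)$ choices for $K_{i+2}$, and they determine it when the three errors are below a small constant. If $\sum_{i<L}\epsilon_i^2\le\delta L$, then all but $O(\delta L+1)$ indices are of the latter kind. For small $\delta$ there are therefore $O(b^{L/2})$ possible sequences $(K_i)_{i<L}$. Each determines $\beta=K_{L-1}/K_{L-2}+O(b^{-L})$. Thus $\Phi(L)\le\delta L$ only for $\beta$ in a set of measure $O(b^{-L/2})$, and the Borel--Cantelli lemma applies.
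\end{proof}

\end{document}
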